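# The Gumbel law for the projection-pursuit cluster index, with the sharp range of dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yatracos proved that his cluster index $I_n$ of a univariate normal sample satisfies $nI_n-\log n\Rightarrow$ Gumbel. For multivariate data the index is maximized over all one-dimensional projections. For this maximum $I_{n,d}$ and any dimension $d=o(n)$, we prove that $nI_{n,d}-\log\binom nd$ converges to the standard Gumbel law if and only if $d=o(\sqrt n/\log n)$. In that range we obtain a Poisson limit for the best splits and their sizes. For every $d=o(n)$ we prove that $nI_{n,d}/\log\binom nd\to1$ in probability, together with a second-order upper bound.

## 1. Results

Let $X_1,\dots,X_n$ be i.i.d. normal vectors in $\mathbb R^d$ with nonsingular covariance. Put $v(\theta)=(\langle X_i-\bar X,\theta\rangle)_{i\le n}$. A *split* is an unordered partition $\{A,A^c\}$ of $\{1,\dots,n\}$ into nonempty parts. We denote it by either part, and write $k_A$ for the size of the smaller part. Define

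$$\operatorname{gap}_A(v)=\min_{i\in A}v_i-\max_{i\notin A}v_i,\qquad
W_A=\max_{|\theta|=1}\frac{\operatorname{gap}_A(v(\theta))^+\sum_{i\in A}v_i(\theta)}{|v(\theta)|^2},\qquad I_{n,d}=\max_AW_A .$$

A split is *separable* if $W_A>0$, that is, if a hyperplane strictly separates its parts.

The sum $\sum_{i\in A}v_i$ is $k_A(n-k_A)/n$ times the difference of the two group means. Hence $I_{n,1}$ is the index of [12], and $I_{n,d}$ is its maximum over all projections, the index proposed for multivariate clustering in [12, 13].

**Previous results.** Yatracos [12] proved that $P(nI_{n,1}-\log n\le x)\to\exp(-e^{-x})$. This covers a projection chosen in advance. I know of no earlier limit law for $I_{n,d}$ with $d\ge2$.

Work on projection pursuit under the Gaussian null [2, 5, 7] describes the possible empirical distributions of projections, but does not resolve individual spacings. The closest extreme-value results concern large cells of stationary Poisson line and hyperplane tessellations in fixed dimension, and are due to Chenavier and Hemsley [3] and Otto [8].

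**New results.** Throughout, $1\le d=d_n=o(n)$ and $L=\log\binom nd$.

**Theorem 1.** (a) *The convergence*

$$P(nI_{n,d}-L\le x)\to\exp(-e^{-x})\qquad\text{for all }x\in\mathbb R$$

*holds if and only if $d\log n=o(\sqrt n)$.*

(b) *Suppose $d\log n=o(\sqrt n)$, and put $z_A=\sqrt d\,|\Phi^{-1}(k_A/n)|$. The points $(nW_A-L,z_A)$, one for each split, converge in distribution on $(-\infty,\infty]\times[0,\infty]$ to a Poisson process with intensity $e^{-x}dx\cdot2\phi(z)dz$.*

**Theorem 2.** *For every $d=o(n)$, we have $nI_{n,d}/L\to1$ in probability. Moreover, for $0\le\beta<1-\pi/4$ and $x\in\mathbb R$,*

$$\limsup_{n\to\infty} P\big(nI_{n,d}>L-\beta L^2/n+x\big)\le e^{-x}.\tag{1}$$

The case $d=1$ of Theorem 1(a) is the theorem of [12], which we do not use. In the stated range, rejecting normality when $nI_{n,d}>L-\log(-\log(1-\alpha))$ has asymptotic level $\alpha$. Using the univariate critical value instead gives asymptotic level one as soon as $d\ge2$. We do not identify a limit law beyond the threshold.

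The upper bound rests on an exact exponential law, analogous to the classical one for the inradius of a typical Poisson hyperplane cell. For the lower bound we count empty slabs determined by $d+1$ points, much as [3, 8] count inballs, and use a Chen–Stein size-bias coupling. The main difficulty in growing dimension is to show that moving a few points across an extreme gap does not create another extreme gap. This is done in Section 5.

## 2. Notation and standard tools

By affine invariance, assume that the $X_i$ have the standard normal law $\mu$. Put

$$q=L/n,\qquad \delta=L^2/n .$$

Since $d\log(n/d)\le L\le d\log(en/d)$, we have $d=o(L)$, $\delta=o(d)$ and $q=o(\delta/d)$. Also, for each fixed $C>0$,

$$(Cq)^d=e^{-L+o(L)},\qquad (C\delta/d)^d=e^{-L+o(L)}.\tag{2}$$

The condition $d\log n=o(\sqrt n)$ is equivalent to $\delta\to0$. Positive constants $c,C$ may change from line to line but never depend on $n$ or $d$. Estimates are asserted for large $n$.

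We use the following known facts. Here $G$ is an $M\times d$ standard Gaussian matrix and $Y\sim\mu$.

* **Gaussian concentration.** A $b$-Lipschitz function of a standard Gaussian vector exceeds its mean by $s$ with probability at most $e^{-s^2/(2b^2)}$. Also $E\|G\|\le\sqrt M+\sqrt d$.
* **Gordon's inequality [6].** If $T\subset\mathbb R^d$ lies in the centered ball of radius $b$ and has support function $h$, then $E\min_{|y|=1}h(G^\top y)\ge Eh(Y)-b\sqrt M$.
* **Rogers–Shephard inequality [10].** For compact convex $P\subset\mathbb R^M$, $\operatorname{vol}(P-P)\le4^M\operatorname{vol}(P)$.
* **Vapnik–Chervonenkis inequality [11].** With probability at least $1-n^{Cd}e^{-cn\epsilon^2}$, the empirical measure is within $\epsilon$ of $\mu$ on all half-spaces and all symmetric differences of two half-spaces.
* **Kac–Rice formula** (a consequence of the coarea formula; see [1, Ch. 6]). Let $X$ be standard Gaussian and let $y$ range over a $k$-dimensional Riemannian manifold. Suppose $F(y,X)\in\mathbb R^k$ is smooth, and is affine and onto in $X$ for each $y$. For measurable $g\ge0$,
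$$E\sum_{y:F(y,X)=0}g(y,X)=\int p_{F(y,X)}(0)\,E\big[g\,|\det\partial_yF|\ \big|\ F(y,X)=0\big]\,dy,$$
where $p_{F(y,X)}$ denotes the density.

Let $h_n:\mathbb R^n\to\mathbb R$ be 1-Lipschitz. Concentration, the bound on the norm of a Gaussian matrix, and an $\epsilon$-net of size $(3/\epsilon)^d$ show that $h_n((\langle X_i,\theta\rangle)_i)$ is within $o_P(\sqrt n)$ of its mean, uniformly over unit $\theta$. Let $T_k(\theta)$ be the sum of the $k$ largest entries of $v(\theta)$. It follows that, uniformly over unit $\theta$ and in probability,

$$\frac{|v(\theta)|^2}{n}\to1,\quad \langle\bar X,\theta\rangle\to0,\quad \frac1n\sum_i\langle X_i,\theta\rangle^+\to\phi(0),\quad \frac{T_{\lfloor n/2\rfloor}(\theta)}n\to\phi(0).\tag{3}$$

## 3. The upper bound

The first bound in the next lemma is a weak form of Cover's count [4]. The proof uses the standard device of counting cells by their lowest vertices. Let $f(y)=4y(1-y)$ for $0\le y\le1/2$, and $f(y)=1$ for $y>1/2$.

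**Lemma 3.** *Almost surely there are at most $\sum_{j=1}^d\binom nj=(1+o(1))e^L$ separable splits. For $k\le n/2$, the expected number with $k_A\le k$ is at most $3e^Lf((k+d)/n)^{3d/4}$.*

*Proof.* Given a separable split, take the least $j$ such that it is separable using the first $j$ coordinates, and work in $\mathbb R^j$. Consider the cone of pairs $(\theta,t)$ with $\langle X_i,\theta\rangle\ge t$ on $A$ and $\langle X_i,\theta\rangle\le t$ on $A^c$.

This cone has no nonzero element with $\theta_j=0$. Indeed, by general position, such an element could be perturbed to a strict separator in $\mathbb R^{j-1}$. After exchanging $A$ and $A^c$ if necessary, the section $\theta_j=1$ is therefore a bounded cell of a simple arrangement of $n$ hyperplanes.

For a generic linear functional, each vertex of the arrangement is the lowest vertex of at most one cell. Thus separable splits inject into pairs $(j,J)$ with $|J|=j$, in such a way that the hyperplane through the points indexed by $J$ in $\mathbb R^j$ weakly separates the split. This proves the first claim.

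The normal of this hyperplane depends only on differences of its $j$ points, so its offset has law $N(0,1/j)$. The probability that one of its sides contains at most $k$ other points is therefore at most $2P(\Phi(Z/\sqrt j)<U)$. Here $Z$ is standard normal, and $U$ is the $(k+1)$st smallest of $n-j$ independent uniform variables.

Pólya's inequality $4\Phi(z)\Phi(-z)\ge e^{-2z^2/\pi}$ [9] and the Gaussian tail bound give $P(\Phi(Z/\sqrt j)<y)\le f(y)^{3j/4}$. With $y_0=(k+d)/n$,

$$EU^j=\prod_{i=1}^j\frac{k+i}{n-j+i}\le y_0^j .$$

The concave function $f$ lies below its tangent at $y_0$, and this tangent has nonnegative coefficients. Minkowski's inequality gives $\|f(U)\|_j\le f(y_0)$. So the expected number is at most $2\sum_{j=1}^d\binom njf(y_0)^{3j/4}$. The ratio of each term to the next is $O((d/n)^{1/4})$, which proves the second claim. ∎

Let $V=\{v(\theta):\theta\in\mathbb R^d\}$. This is a uniformly distributed $d$-dimensional subspace of $\mathbf 1^\perp\subset\mathbb R^n$. Let $e_A$ be the unit vector in the direction of $\mathbf 1_A-(|A|/n)\mathbf 1$, and let $R_A$ be the length of its projection on $V$.

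Suppose $|A|=k\le n/2$ and $\operatorname{gap}_A(v(\theta))>0$. Then

$$R_A^2\ge \frac{nT_k(\theta)^2}{k(n-k)|v(\theta)|^2}.$$

The ratio $T_k/k$ is nonincreasing in $k$. By (3), there are events $\mathcal G$ with $P(\mathcal G)\to1$ on which

$$R_A^2\ge\Big(\frac2\pi-o(1)\Big)\frac{k_A}{n-k_A}\quad\text{for all separable }A,\tag{4}$$

where the $o(1)$ is deterministic.

**Lemma 4.** *For each split there is a variable $\mathcal E_A$ that is standard exponential conditionally on separability, with the following property. If $u\sim L$ and $nW_A>u$, then $\mathcal E_A\ge u/3$. If in addition $R_A^2\ge2u/n$, then*

$$\mathcal E_A\ge u+\delta\Big(1-\frac{1+o(1)}{2R_A^2}\Big),\tag{5}$$

*where the $o(1)$ is deterministic and uniform in $A$.*

*Proof.* Drop the subscript $A$. Write $V=\operatorname{span}(\tau e+e')\oplus V_0$, where $V_0=V\cap e^\perp$, the unit vector $e'$ is orthogonal to $e$ and $V_0$, and $\tau=R/\sqrt{1-R^2}$.

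The variable $\tau^2$ is distributed as a ratio of independent $\chi^2_d$ and $\chi^2_{n-1-d}$ variables. So $\tau$ has density proportional to $s^{d-1}(1+s^2)^{-(n-1)/2}$. Denote its tail function by $\bar F$. Invariance under rotations of $\mathbf 1^\perp$ fixing $e$ shows that $\tau$ is independent of $(e',V_0)$.

Up to a positive factor, a separating vector has the form $v=\tau e+e'+y$ with $y\in V_0$. With $b=\operatorname{gap}(e)$, we have

$$\operatorname{gap}(v)=b\tau+\operatorname{gap}(e'+y),\qquad \sum_{i\in A}v_i=\tau/b .$$

Put $\tau_0=-b^{-1}\sup_{y\in V_0}\operatorname{gap}(e'+y)$. This is nonnegative because $e'+y$ has equal group means. The split is separable exactly when $\tau>\tau_0$, and then

$$W\le\frac{\tau(\tau-\tau_0)}{1+\tau^2}=R^2(1-\tau_0/\tau).$$

By independence, $\mathcal E=\log(\bar F(\tau_0)/\bar F(\tau))$ is standard exponential given $\tau>\tau_0$.

Suppose $nW>u$ and $0<\gamma\le u/(nR^2)$. Then $\tau_0\le(1-\gamma)\tau$. Rescale the integral defining $\bar F((1-\gamma)\tau)$, and use that $(1+(1-\gamma)^2s^2)/(1+s^2)$ decreases in $s$. This gives

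$$\mathcal E\ge-\frac{n-1}2\log\big(1-(2\gamma-\gamma^2)R^2\big)+d\log(1-\gamma).$$

Taking $\gamma=u/(2nR^2)\le1/2$ yields $\mathcal E\ge\frac38(1-\frac1n)u-d\log2\ge u/3$.

If $R^2\ge2u/n$, take $\gamma=u/(nR^2)$ and use $-\log(1-y)\ge y+y^2/2$. Then

$$\mathcal E\ge u-\frac{u\gamma}2+\frac{u^2}n-C\gamma\Big(d+\frac{u^2}n\Big).$$

Since $d+u^2/n=o(u)$, this proves (5). ∎

**Proposition 5.** *Let $0\le\beta<1-\pi/4$, $x\in\mathbb R$ and $u=L-\beta\delta+x$. Then*

$$\limsup E\big[\mathbf 1_{\mathcal G}\,\#\{A:nW_A>u\}\big]\le e^{-x}.$$

*Proof.* Fix a small $\epsilon>0$ and classify splits by $\kappa=k_A/n$. If $\mathcal G\cap\{nW_A>u\}$ forces $\mathcal E_A\ge b$ throughout a class, that class contributes at most $e^{-b}$ times its expected number of separable splits.

*The class $\kappa\le\delta/d$.* By Lemma 3 and (2), it contributes at most $e^{L/4+o(L)-u/3}\to0$.

*The class $\delta/d<\kappa\le\epsilon$.* Cover it by the ranges $s/2<\kappa\le s$ with $s=2^{-j}\epsilon\ge\delta/d$. In such a range, (4) gives $R_A^2\ge s/4\ge2u/n$. Then (5) gives $\mathcal E_A\ge u-3\delta/s\ge L+x-4d$. The contribution is at most

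$$3e^{-x}\sum_se^{4d}(8s)^{3d/4}\le Ce^{-x}\epsilon^{3/4}.$$

*The class $\kappa>\epsilon$.* Here $\mathcal E_A\ge L+x-C_\epsilon\delta$. By passing to subsequences, we may assume that $d$ is bounded or tends to infinity. If $d$ is bounded, then $\delta\to0$ and the contribution is at most $e^{-x}+o(1)$.

If $d\to\infty$, Lemma 3 shows that the splits with $\epsilon<\kappa\le1/2-\epsilon$ contribute at most $3e^{-x+C_\epsilon\delta-c_\epsilon d}\to0$. For $\kappa>1/2-\epsilon$, (4) gives $1/(2R_A^2)\le\pi/4+O(\epsilon)$. For small $\epsilon$, (5) then gives $\mathcal E_A\ge u+\beta\delta=L+x$. These splits contribute at most $e^{-x}+o(1)$.

Finally let $\epsilon\to0$. ∎

## 4. Empty slabs

In Sections 4–6 assume $\delta\to0$. Then $dq\to0$ and $\frac12\log n\le L/d\le\log n$. Fix $K>0$. Constants may now depend on $K$.

A *slab* is a set $S=\{y:a<\langle y,\theta\rangle<b\}$ with $|\theta|=1$. Its width is $w=b-a$ and its center is $t=(a+b)/2$. A set $J$ of indices *supports* $S$ if its points lie on $\partial S$ and $w\theta=y_+-y_-$, where $y_+$ and $y_-$ are convex combinations, with positive weights, of the points of $J$ on the upper and lower face respectively.

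An empty supported slab is the unique widest slab separating its split, because the gap in any unit direction $\eta$ is at most $\langle y_+-y_-,\eta\rangle$. Conversely, the widest slab of a separable split is supported by some $J$: take closest points of the two convex hulls. Almost surely no $d+2$ sample points lie on two parallel hyperplanes, so $|J|\le d+1$.

A *candidate* is a slab supported by $d+1$ sample points whose *mark*

$$\big(n\mu(S)-L,\ \sqrt d\,|t|\big)$$

lies in $[-K,K]\times[0,K]$. Its width satisfies $cq\le w\le Cq$. A *hole* is a candidate containing no sample point. Distinct holes induce distinct splits.

### 4.1 A bound for all widest slabs

**Lemma 6.** *Let $1\le d'\le d$ and $n/2\le n'\le n$. For $n'$ standard normal points in $\mathbb R^{d'}$, the expected number of separable splits whose widest slab has Gaussian measure at least $p$ is at most $n^2\binom n{d'}(1-p)^{n'-d-1}$.*

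*Proof.* Fix $j=d'+1-h\ge2$ points, with $h\ge0$, and assign them to two faces as $J_+$ and $J_-$. Minimize $|\sum\lambda_iX_i|$ subject to $\sum_{J_+}\lambda_i=1$ and $\sum_{J_-}\lambda_i=-1$. The points support a slab with this assignment exactly when the minimizer is positive on $J_+$ and negative on $J_-$. The slab is then determined by these $j$ points.

The constraints define an affine hyperplane in $\mathbf 1^\perp\subset\mathbb R^j$. Let $\lambda_0$ be its point of least norm, and write $\lambda=\lambda_0+|\lambda_0|z$, identifying $z$ with a vector in $\mathbb R^{j-2}$. The optimal $z$ minimizes $|g+Gz|$ for independent standard Gaussian $g\in\mathbb R^{d'}$ and $G\in\mathbb R^{d'\times(j-2)}$.

Given $G$, we have $z\sim N(0,(G^\top G)^{-1})$. Its density is thus proportional to $E[\det(G^\top G)^{1/2}e^{-|Gz|^2/2}]$. Rotating $z$ to the first axis and rescaling the first column of $G$ shows that the density equals

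$$c_*(1+|z|^2)^{-(d'+1)/2},\qquad c_*=\frac{\Gamma((d'+1)/2)}{\pi^{(j-2)/2}\,\Gamma(h/2+1)}.$$

Radial projection onto the unit sphere has area element $(1+|z|^2)^{-(j-1)/2}dz$. Hence $\lambda/|\lambda|$ has density at most $c_*$. Different assignments require disjoint sign regions of that sphere. So the expected number of successful assignments is at most

$$c_*|\mathbb S^{j-2}|=\frac{2\sqrt\pi\,\Gamma((d'+1)/2)}{\Gamma(h/2+1)\,\Gamma((j-1)/2)}\le4d^{(h+1)/2}.$$

The other points avoid a slab of measure at least $p$ with probability at most $(1-p)^{n'-d-1}$. Sum over $h$, using $\binom n{d'+1-h}\le\binom n{d'+1}(Cd/n)^h$ and $d^{3/2}=o(n)$. ∎

### 4.2 The mean measure of holes

Let $y_1,y_2,\dots$ be independent standard normal vectors in $\mathbb R^{d-1}$, and let $D=\det(1,y_i)_{i\le d}$. Put $\nu_r=\prod_{k=1}^rE\chi_k$. Gram–Schmidt orthogonalization and $(E\chi_k)^2\ge k^2/(k+1)$ give

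$$E|D|=\sqrt d\,\nu_{d-1},\qquad |\mathbb S^{d-1}|\,\nu_{d-1}=2(2\pi)^{(d-1)/2},\qquad ED^2\le d\,(E|D|)^2.\tag{6}$$

For $|J|=d+1$ and $\varepsilon\in\{0,1\}^J$, apply Kac–Rice in the variables $(\theta,a,b)$ to

$$\langle X_i,\theta\rangle=a+\varepsilon_i(b-a),\qquad i\in J.\tag{7}$$

Given (7), the projections $y_i$ of these points on $\theta^\perp$ are independent and standard normal. The Jacobian is $|\det(1,y_i,\varepsilon_i)_{i\in J}|$.

The cofactors $D_i$ of the last column are the coefficients of the affine dependence among the $y_i$. The support condition says that $\varepsilon$ partitions $J$ according to their signs. Exactly two complementary choices of $\varepsilon$ qualify, and for both the Jacobian equals

$$\mathcal J=\tfrac12\sum_{i\in J}|D_i|.$$

Each slab has two parametrizations, and we give each weight $1/2$. The density factor in Kac–Rice is $\phi(t)^{d+1}e^{O(dq)}$. Let $\sigma$ be the uniform probability on the sphere. The mean measure of holes is therefore

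$$\Lambda(dS)=(1+o(1))\binom n{d+1}\,|\mathbb S^{d-1}|\,E\mathcal J\;\phi(t)^{d+1}e^{-n\mu(S)}\,\sigma(d\theta)\,dt\,dw .$$

Substitute (6), $x=n\mu(S)-L$ and $z=\sqrt d\,t$. Since $\partial\mu(S)/\partial w\sim\phi(t)$, we obtain

$$\Lambda(dS)=(1+o(1))\,e^{-x}dx\;\phi(z)dz\;\sigma(d\theta),\qquad |x|,|z|\le K,\tag{8}$$

uniformly. Omitting the factor $e^{-n\mu(S)}$ shows that the expected number of candidates is $O(e^L)$.

### 4.3 Pairs of holes

Orient two slabs $S,S'$ so that the angle $\alpha$ between their normals is at most $\pi/2$. For $\alpha>0$ put

$$\zeta(\xi,\xi')=\frac{\xi'-\xi\cos\alpha}{\sin\alpha},\qquad
\psi=\frac1{\sin\alpha}\sum_{\xi\in\{a,b\}}\ \sum_{\xi'\in\{a',b'\}}e^{-\zeta(\xi,\xi')^2/4}.$$

The joint density of $(\langle X_1,\theta\rangle,\langle X_1,\theta'\rangle)$ at $(\xi,\xi')$ is $\phi(\xi)\phi(\zeta)/\sin\alpha$.

**Lemma 7.** *The mean measure of ordered pairs of holes with exactly $i$ common support points is at most*

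$$(1+o(1))\binom{d+1}i\Big(\frac{Cd\psi}n\Big)^i e^{n\mu(S\cap S')}\,\Lambda(dS)\Lambda(dS').$$

*This holds everywhere if $i=0$, and on $\{\alpha>0\}$ if $i\ge1$.*

*Proof.* The points outside the two supports $J,J'$ avoid both slabs with probability $(1+o(1))e^{-n\mu(S\cup S')}$. For $i=0$ the claim follows by independence.

Let $i\ge1$. The number of choices of $(J,J')$ is at most $\binom n{d+1}^2\binom{d+1}i(Cd/n)^i$. Apply Kac–Rice to the two systems (7) together. Since $t,t'$ are bounded, the density factor is at most $(1+o(1))(\phi(t)\phi(t'))^{d+1}$ times a factor $C\phi(\zeta_l)/\sin\alpha$ for each $l\in J\cap J'$. Here $\zeta_l$ is the value of $\zeta$ for the two faces on which $X_l$ lies.

Fix the faces of the common points. The conditional law of the projected points does not depend on the remaining face assignments. At most one of those assignments satisfies both support conditions with nonzero Jacobians. Since $(1+\zeta^2)\phi(\zeta)\le Ce^{-\zeta^2/4}$, it suffices to prove

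$$\widetilde E[\mathcal J\mathcal J']\le(E\mathcal J)^2\prod_{l\in J\cap J'}C(1+\zeta_l^2),\tag{9}$$

where $\widetilde E$ denotes expectation given the two systems.

Consider $D$ with $s\ge1$ of its points $y_1,\dots,y_s$ fixed, ordered so that $|y_1|$ is least. Put $r=d-s$. Subtract $y_1$ from the other points and apply Hadamard's inequality. This bounds $|D|$ by

$$\prod_{l=2}^s(2|y_l|)\cdot|\det(G-\mathbf 1y^\top)|,$$

where $G$ is $r\times r$ standard Gaussian and $|y|\le|y_1|$. After an orthogonal change of rows, only one row is shifted, by $\sqrt r\,y$. Since $E\chi_r\ge\sqrt r/2$, the last determinant has expected absolute value at most $2(1+|y_1|)\nu_r$. This bound is trivial when $r=0$.

On the other hand, $E|D|\ge\nu_r2^{-s}\sqrt{d!/r!}\ge\nu_r(d/4e)^{s/2}$. Therefore

$$E\big[|D|\ \big|\ y_1,\dots,y_s\big]\le E|D|\prod_{l\le s}C\big(1+|y_l|/\sqrt d\big).$$

Given the common points, $\mathcal J$ and $\mathcal J'$ are independent. Apply the last bound to each cofactor, using $|y_l|\le|X_l|$. Under $\widetilde E$ the common points are independent, with $\widetilde E|X_l|^2\le C+d+\zeta_l^2$. This proves (9). ∎

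## 5. Holes do not cluster

Put $\omega=(\log n)^{1/4}$ and $\rho=\omega d/n$, so that $\rho=o(q)$. Call two distinct holes *near* if $\alpha\le\rho$ and the intervals $(a,b)$ and $(a',b')$ overlap in length at least $q/4$.

We use the following formula, obtained by differentiating the bivariate normal distribution function in the correlation. Two half-spaces with common offset $\xi$ and normals at angle $\alpha$ satisfy

$$\mu(H\triangle H')=\frac1\pi\int_0^\alpha e^{-\xi^2/(1+\cos s)}\,ds.\tag{10}$$

For bounded $\xi$, this lies between $c\alpha$ and $\alpha/\pi$.

**Proposition 8.** *The expected number of near pairs tends to zero.*

*Proof.* For $d=1$ there are no near pairs, so let $d\ge2$.

**Step 1: remove the points that change sides.** Let $\mathcal H$ be the Vapnik–Chervonenkis event with $\epsilon=1/(\omega\sqrt d)$. We have $n\epsilon^2\ge d(\log n)^{3/2}$, and by Lemma 3 there are $O(n^{2d})$ pairs of holes. So $\mathcal H^c$ contributes $o(1)$.

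On $\mathcal H$, consider a near pair. Let $U$ be the set of indices of points lying above one slab and below the other, and let $m=|U|\ge1$. The slabs induce the same oriented split $B$ of the other $n-m$ points.

Choose $\xi\in(a,b)\cap(a',b')$, so that $|\xi|\le(K+1)/\sqrt d$. By (10), $m\le n(\epsilon+\rho)\le2n\epsilon$. Any half-space inducing $B$ therefore differs from $\{\langle\cdot,\theta\rangle>\xi\}$ by measure at most $3\epsilon$. Comparing measures shows that its offset is within $C\epsilon$ of $\xi$. Then (10) shows that its normal is within $C\epsilon=o(d^{-1/2})$ of $\theta$.

Every hole has width at least $w_0=(L-K)/(n\phi(0))$. Put $p_0=w_0\phi((K+2)/\sqrt d)$. Then $p_0=O(q)$ and

$$np_0\ge L-C\log n.\tag{11}$$

Call an oriented split of $n-m$ points *admissible* if some slab of width at least $w_0$ separates it, and every such slab has measure at least $p_0$. We have just shown that $B$ is admissible.

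For an admissible $B$, let $\theta_B$ be the normal of its widest slab. Let $g_B(y)$ be the gap of $B$ for the values $\langle X_i,y\rangle$, $i\notin U$. This function is concave in $y$. Define the compact convex sets

$$P_B=\{\eta\perp\theta_B:\ |\eta|\le d^{-1/2},\ g_B(\theta_B+\eta)\ge w_0|\theta_B+\eta|\},$$

$$T_B=\{y\in P_B-P_B:\ |y|\le2\rho\}.$$

Let $h_B$ be the support function of $T_B$. All these objects, and admissibility itself, depend only on the points outside $U$.

For our near pair, write $r\theta=\theta_B+\eta$ and $r'\theta'=\theta_B+\eta'$ with $\eta,\eta'\perp\theta_B$. Then $\eta,\eta'\in P_B$, $r,r'\ge1$, and $|r-r'|\le|\eta-\eta'|\le2\rho$. If $X_i$ lies above $S$ and below $S'$, then

$$\langle X_i,\eta-\eta'\rangle\ge rb-r'a'\ge q/4-C\rho\ge q/5 .$$

In the opposite case the same bound holds for $-X_i$. With the corresponding signs $s_i$, we obtain

$$h_B\Big(m^{-1/2}\sum_{i\in U}s_iX_i\Big)\ge\sqrt m\,q/5.$$

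The triple $(U,(s_i),B)$ determines the pair of holes. For fixed $U$ and fixed signs, the normalized sum is standard normal and independent of the points outside $U$. So the expected number of near pairs on $\mathcal H$ is at most

$$\sum_{1\le m\le n/2}(2n)^m\;E\sum_{B\text{ admissible}}\mu\{y:h_B(y)\ge\sqrt m\,q/5\}.\tag{12}$$

Fix $m$ and put $M=\lceil m\log n\rceil$. Call an admissible $B$ *thin* if $\int h_B\,d\mu\le8\rho\sqrt M$, and *thick* otherwise.

**Step 2: thin splits.** We have $\sqrt m\,q\ge c\omega\rho\sqrt M$, and $h_B$ is $2\rho$-Lipschitz. By concentration, the term of a thin split in (12) is at most $e^{-c\omega^2M}$. By Lemma 6 and (11), the expected number of admissible splits is at most $n^Ce^m$.

**Step 3: thick splits.** We show that a thick split stays separable with substantial probability when $M$ random dimensions are deleted. Lemma 6 then limits the number of thick splits.

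Since $\int h_B\,d\mu\le2\rho\sqrt d$, thick splits can exist only if $M<d/16$. Let $G$ be an independent $M\times d$ standard Gaussian matrix, and fix a thick $B$. By Gordon's inequality and concentration, with probability at least $1/2$,

$$\min_{|y|=1}h_B(G^\top y)\ge\rho\sqrt M\qquad\text{and}\qquad\big\|G|_{\theta_B^\perp}\big\|\le4\sqrt d .$$

On this event, $GP_B-GP_B$ contains the centered ball of radius $\rho\sqrt M$, hence the cube $[-\rho,\rho]^M$. The Rogers–Shephard inequality gives $\operatorname{vol}(GP_B)\ge(\rho/2)^M$. Also, $GP_B$ lies in the centered ball of radius 4.

The vector $G\theta_B$ is standard normal and independent of $G|_{\theta_B^\perp}$. Consequently,

$$P_G\big(\ker G\text{ meets }\theta_B+P_B\big)=P_G(-G\theta_B\in GP_B)\ge(c\rho)^M.$$

When this happens, the $n-m$ points projected on $\ker G$ admit a slab of width at least $w_0$ separating $B$. The widest such slab lifts to a slab in $\mathbb R^d$ of the same width and Gaussian measure. By admissibility, that measure is at least $p_0$.

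Given $G$, the projected points are standard normal in dimension $d-M$. Lemma 6 and (11) yield

$$(c\rho)^M\,E\#\{\text{thick }B\}\le2n^2\binom n{d-M}(1-p_0)^{n-m-d-1}\le n^Ce^m(2d/n)^M.$$

Thus $E\#\{\text{thick }B\}\le n^Ce^m(C/\omega)^M$.

Steps 2 and 3 bound (12) by $n^C\sum_{m\ge1}(2en)^m(C/\omega)^{m\log n}$. This tends to zero because $\omega\to\infty$. ∎

## 6. Poisson approximation for holes

Fix a Borel set $\mathcal B\subset[-K,K]\times[0,K]$ of positive measure. Let $N$ be the number of holes with mark in $\mathcal B$. By (8),

$$EN\to\lambda=\int_{\mathcal B}2e^{-x}\phi(z)\,dx\,dz.$$

**Lemma 9.** $E[N(N-1)]\le\lambda^2+o(1)$.

*Proof.* For $d=1$, distinct holes are disjoint. Pairs with disjoint supports contribute at most $\lambda^2+o(1)$ by Lemma 7. Pairs with a common endpoint contribute $O(n^3q^2e^{-2L})=o(1)$.

Let $d\ge2$ and put $\Delta=\max(\alpha,|t-t'|)$. For fixed $S$, (8) shows that under $\Lambda(dS')$ the density of $(\alpha,t')$ is at most $Cd\alpha^{d-2}$. The density of $(\alpha,t',w')$ is at most $Cnd\alpha^{d-2}$.

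Almost surely, parallel holes share at least $d$ support points. Otherwise $J'$ would contain two points independent of $\theta$, and its points would have at least three distinct projections on $\theta$. In particular, parallel holes have $\Delta\le Cq$.

Choose a large constant $C_0$. By Proposition 8 it remains to treat three regions.

**Region 1: $\Delta>C_0q$.** For $\xi\in[a,b]$ and $\xi'\in[a',b']$, we have $\Delta\le C(1+|\zeta|)\sin\alpha+Cq$. Hence $(1+|\zeta|)\sin\alpha\ge c\Delta$, and so

$$\psi\le C/\Delta,\qquad\mu(S\cap S')\le Cq^2/\Delta,$$

with $C$ independent of large $C_0$. Summing Lemma 7 over $i$ bounds the pair measure by $(1+o(1))e^{C\delta/\Delta}\Lambda\otimes\Lambda$. Choose $C_0$ so that $C\delta/\Delta\le L/4$ in this region.

We have $(\Lambda\otimes\Lambda)(\Delta\le s)\le(Cs)^d$. The part $\Delta\le\delta/d$ contributes at most $(C\delta/d)^de^{L/4}\to0$, by (2). The part $\delta/d<\Delta\le\sqrt\delta$ contributes at most $(C\sqrt\delta)^de^{Cd}\to0$. On the remaining part $e^{C\delta/\Delta}=1+o(1)$, so its contribution is at most $\lambda^2+o(1)$.

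**Region 2: $\Delta\le C_0q$ and $\alpha>\rho$.** Work in the plane spanned by the normals, and take sections parallel to $\theta$ at heights $y\in[-1,1]$. The left endpoint of the section of $S'$ moves at speed $\tan\alpha$. On a set of heights of length at least 1, it is at distance at least $\alpha/2$ from $a$. Hence

$$\mu(S\triangle S')\ge c\min(\alpha,w,w')\ge c\alpha,\qquad n\mu(S\cap S')\le L+K-cn\alpha .$$

Since $\psi\le C/\rho$, the sum over $i$ in Lemma 7 costs a factor at most $C^d$. Using $e^L\le(en/d)^d$, the contribution is at most

$$C^de^Lq\int_\rho^\infty\alpha^{d-2}e^{-cn\alpha}\,d\alpha\le C^d\log n\int_\omega^\infty y^{d-2}e^{-cdy}\,dy\to0.$$

**Region 3: $\Delta\le C_0q$, $\alpha\le\rho$, and the pair is not near.** By (10), $\mu(S\cap S')\le\phi(0)q/4+C\rho\le q/4$.

For $i=0$, the contribution is at most $e^{L/4}(Cq)^d$.

For $1\le i\le d-1$, use $\psi^i\le(C/\alpha)^{i-1}\psi$ and the fact that $\int\psi\,dt'\le C$ for fixed $w'$. Since $w'\le Cq$, the contribution is at most

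$$e^{L/4}C^dL\,(d/n)^i\int_0^\rho\alpha^{d-1-i}\,d\alpha\le e^{L/4}L(Cq)^d.$$

By (2), these terms sum to $o(1)$.

For $i\ge d$, each first candidate allows at most $Cdn2^d$ choices of the second support and its faces. Each choice determines at most one slab. The other points avoid both slabs with probability at most $Ce^{-7L/4}$. The expected number of candidates is $O(e^L)$, so the contribution is at most $Cdn2^de^{-3L/4}$. This tends to zero, since $d\ge2$ implies $n\le e^{L/2+o(L)}$. ∎

**Proposition 10.** *$N$ converges in distribution to the Poisson law with mean $\lambda$.*

*Proof.* Weight the law of the sample by $N/EN$ and choose one of the counted holes uniformly. Call the result the *Palm sample*. Let $Q$ be the joint law of the chosen slab $S$ and its support points. Given these, the other $n'=n-d-1$ points are i.i.d. with law $\mu(\cdot\mid S^c)$. If $N^*$ is the count in the Palm sample, then

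$$E[Ng(N)]=EN\cdot Eg(N^*)\tag{13}$$

for bounded $g$.

We first show that, for two independent draws from $Q$, the probability that a support point of one lies in the slab of the other tends to zero. Fix $y\in\mathbb R^d$. By (8), integrating over $t$ gives $Q(y\in S)\le Cq\sqrt d$. If $|y|\ge\sqrt d/2$, then $Q(y\in S)\le Cq$. For $d\le2$ this is the previous bound. For $d\ge3$ it holds because a coordinate of a uniform unit vector has density at most $C\sqrt d$.

By Section 4.2, the projected support points have density at most $C\mathcal J/E\mathcal J$ relative to independent standard normal vectors. By (6), Cauchy–Schwarz and the lower tail of $\chi^2_{d-1}$, the probability that some support point has norm below $\sqrt d/2$ is at most $Cde^{-cd}$. The probability in question is therefore at most

$$Cdq\,(1+d^{3/2}e^{-cd})\to0.\tag{14}$$

Now take $n'$ standard normal points. Let $N'$ count their holes with mark in $\mathcal B$, the marks still being defined with $n$ and $L$. Since $dq\to0$, the calculation of (8) gives $EN'\to\lambda$.

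Independently draw $S$ and its support points from $Q$. Replace each of the $n'$ points lying in $S$ by a fresh draw from $\mu(\cdot\mid S^c)$, and add the support points. This produces a Palm sample.

A hole $S'$ counted by $N'$ survives unless one of its support points lies in $S$, a support point of $S$ lies in $S'$, or a replacement point lands in $S'$. By (14), the expected number lost in the first two ways is $o(1)$. Given $S'$ and its support, the other points have law $\mu(\cdot\mid S'^c)$. So the expected number of further losses is $O(nq^2)=o(1)$.

It follows that $E(N'+1-N^*)^+\to0$. Lemma 9 gives

$$E(N^*-1)=E[N(N-1)]/EN\le\lambda+o(1).$$

Together these imply $E|N^*-1-N'|\to0$.

If instead we add $d+1$ standard normal points to the $n'$ points, the expected number of holes lost is $O(dq)$. Since $EN-EN'\to0$, this coupling has $E|N-N'|\to0$.

Taking $g=\mathbf 1_{\{k\}}$ in (13) now gives $kP(N=k)-\lambda P(N=k-1)\to0$ for every $k\ge1$. The sequence $N$ is tight, so every subsequential limit is Poisson with mean $\lambda$. ∎

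The means and void probabilities converge for every $\mathcal B$. By Kallenberg's criterion for simple point processes, the marks of the holes converge to a Poisson process with intensity $2e^{-x}\phi(z)\,dx\,dz$ on $[-K,K]\times[0,K]$.

## 7. Proofs of the theorems

### Proof of Theorem 1

Suppose $\delta\to0$. Take $\mathcal B=[-K,K]\times[0,K]$. In the Palm sample, let $A$ be the upper side of the chosen hole $S$.

Given $S$, the projections on its normal consist of $d+1$ bounded values and $n-d-1$ independent standard normal variables conditioned to avoid $(a,b)$. Since $d/n\le q=o(n^{-1/2})$, Chebyshev's inequality gives

$$\frac1n\sum_{i\in A}v_i(\theta)=\phi(t)+O_P(n^{-1/2}),\qquad \frac{|v(\theta)|^2}n=1+O_P(n^{-1/2}),$$

and $|A|/n=\Phi(-t)+O_P(n^{-1/2})$. Also $\mu(S)=w\phi(t)(1+O(q))$. As $L=o(\sqrt n)$, we obtain under the Palm law

$$nW_A\ge n\mu(S)-o_P(1),\qquad z_A=\sqrt d\,|t|+o_P(1).\tag{15}$$

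For $|x|<K$, let $\mathcal M_x$ be the set of splits induced by holes with $n\mu(S)>L+x$. Let $\mathcal N_x=\{A:nW_A>L+x\}$ on $\mathcal G$, and $\mathcal N_x=\emptyset$ otherwise.

The marks have bounded density by (8). The number of holes has bounded second moment by Lemma 9, and $P(\mathcal G)\to1$. Hence (15) implies $E|\mathcal M_x\setminus\mathcal N_x|\to0$. Proposition 5 with $\beta=0$, together with (8), then gives

$$\limsup E|\mathcal N_x\triangle\mathcal M_x|\le e^{-x}-(e^{-x}-e^{-K})(2\Phi(K)-1).$$

The right side tends to zero as $K\to\infty$.

Apply this at finitely many levels $x$, and use the second part of (15). For any finite family of rectangles bounded below in the first coordinate, the counts of the points $(nW_A-L,z_A)$ agree with the counts of marks of holes, with probability tending to one as $n\to\infty$ and then $K\to\infty$. The Poisson limit of Section 6 proves (b). The void probability of $(x,\infty]\times[0,\infty]$ gives the Gumbel limit in (a).

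Conversely, suppose $\delta\ge\delta_0>0$ along a subsequence. Apply Proposition 5 with some $\beta\in(0,1-\pi/4)$. Along that subsequence,

$$\limsup P(nI_{n,d}-L>x)\le e^{-x-\beta\delta_0}.$$

For large $x$ this is smaller than $1-\exp(-e^{-x})$. So the convergence in (a) fails. ∎

### Proof of Theorem 2

Proposition 5 gives (1), and hence $nI_{n,d}\le(1+o_P(1))L$. For the lower bound, Theorem 1 covers bounded $d$. By passing to subsequences we may assume $d\to\infty$.

Fix $\epsilon\in(0,1)$ and let $p=(1-\epsilon)q$. Choose $w$ so that $S_\theta=\{y:|\langle y,\theta\rangle|<w/2\}$ has measure $p$. Put

$$Z=\sigma\{\theta:S_\theta\text{ contains no sample point}\}.$$

Let $s$ be the sine of the angle between independent uniform directions $\theta,\theta'$. Conditioning on the projection on $\theta$ gives $\mu(S_\theta\cap S_{\theta'})\le p\min(1,p/s)$. Therefore

$$\frac{EZ^2}{(EZ)^2}\le Ee^H,\qquad H=\frac{np^2}{(1-p)^2}\Big(\frac1{\max(s,p)}-1\Big).$$

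Since $1/s-1=O_P(1/d)$ and $np^2\le\delta=o(d)$, we have $H\to0$ in probability. Convexity of $e^y-1$ on $[0,\log(1/p)]$ gives

$$H\le b\log(1/s),\qquad b=\frac{np}{(1-p)\log(1/p)}\sim(1-\epsilon)d.$$

The variable $s^2$ has the $\mathrm{Beta}(\frac{d-1}2,\frac12)$ law. Thus, with $\mathrm B$ the beta function,

$$Ee^{(1+\epsilon)H}\le\frac{\mathrm B\big(\frac{d-1-(1+\epsilon)b}2,\frac12\big)}{\mathrm B\big(\frac{d-1}2,\frac12\big)}=O(1).$$

By uniform integrability, $Ee^H\to1$. Hence $P(Z>0)\ge(EZ)^2/EZ^2\to1$.

By (3), an empty $S_\theta$ gives a split with

$$nW_A\ge(1-o_P(1))\,nw\phi(0)\ge(1-o_P(1))(1-\epsilon)L.$$

Since $\epsilon$ is arbitrary, the theorem follows. ∎
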